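\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dd}{\,{\rm d}}

\title{A short proof of minimality for geodesics with H\"older controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavallucci, Le Donne and Nicolussi Golo found a polynomial sub-Riemannian structure on $\R^4$ with a length minimizer that is $C^{1,1/2}$ and no better.
We give a short proof of their theorem.
An integration by parts turns the endpoint constraint into a sum of squares, and the Cauchy--Schwarz inequality then replaces their construction of approximate calibrations.
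The argument also gives uniqueness and a longer minimizing arc, and it extends to the smaller H\"older exponents that they announced.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

A horizontal curve in a sub-Riemannian manifold is a length minimizer if no horizontal curve with the same endpoints is shorter.
How regular such a curve must be, once parametrized by arclength, is a long-standing question~\cite{Monti}.
Minimizers have no corners~\cite{Corners}, and in rank two and step at most four they are $C^1$~\cite{BCJPS}.
The first nonsmooth minimizer, of class $C^2$ but not $C^3$ at an endpoint, is due to Chitour, Jean, Monti, Rifford, Sacchelli, Sigalotti and Socionovo~\cite{CJMRSSS}.
Rossi, Schiavoni Piazza and Socionovo~\cite{RSS} moved the singularity to the interior.
Recently Cavallucci, Le Donne and Nicolussi Golo~\cite{CLN} showed that even $C^2$ regularity fails.

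The purpose of this article is to give a simpler proof of their theorem, in the following form.

\begin{introtheorem}\label{thm:A}
Give $\R^4$, with coordinates $(x,y,z,w)$, the sub-Riemannian structure with orthonormal frame $X=\partial_x$, $Y=\partial_y+x\partial_z+P^2\partial_w$, where $P\coloneqq z-\frac25xy$.
For $0<T\le10^{-3}$, the curve
\[
 \gamma(t)=\bigl(t\sqrt{\abs t},\,t,\,\tfrac25\abs t^{5/2},\,0\bigr),\qquad \abs t\le T,
\]
is the unique length minimizer between its endpoints, up to reparametrization.
It has controls $(\frac32\abs t^{1/2},1)$, which are $\frac12$-H\"older and have no derivative at $0$.
In arclength, $\gamma$ is of class $C^{1,1/2}$, and on no neighborhood of $t=0$ is it of class $C^{1,\alpha}$ with $\alpha>\frac12$, or of class $C^2$.
\end{introtheorem}

In~\cite{CLN} this is stated with $T=10^{-8}$ and without uniqueness.
Our proof of minimality takes two short lemmas and a final estimate.
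Beyond calculus, it uses only Wirtinger's inequality.

The next statement is announced in~\cite{CLN}, with the proof deferred to a companion article that we have not seen.
It follows from the same argument, and we prove it separately at the end.

\begin{introtheorem}\label{thm:B}
Let $n\ge0$ be an integer and $\beta\coloneqq1/(2n+2)$.
Some Carnot group of rank two and step at most $2n+5$ has a length minimizer that is $C^{1,\beta}$ in arclength and, near an interior point, is $C^{1,\alpha}$ for no $\alpha>\beta$.
\end{introtheorem}

{\bf Method.}
Take a competitor of length $L\le L(\gamma)$.
We measure its deviation from $\gamma$ by the displacement $u=x-y\sqrt{\abs y}$ and by the excess $E$, which is half the squared $L^2$ distance between its control and the unit control of $\gamma$ at the same height $y$.
With norms taken in $L^2(0,L)$, and up to numerical constants, we show that
\[
 \norm{\dot u}\lesssim\sqrt E,\qquad
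 \norm{yu}\lesssim LE\norm{\dot u},\qquad
 E\lesssim\delta\norm{\dot u}+\delta^{-1}\norm{yu}\quad\text{for }\delta\gtrsim E.
\]
The first estimate comes from the definition of $E$, the second from the endpoint condition on $w$, and the third from $L\le L(\gamma)$.
The choice $\delta=\sqrt{LE}$ gives $E\lesssim\sqrt L\,E$.
Hence $E=0$ when $L$ is small, and the competitor is $\gamma$.

{\bf Relation to previous work.}
The example belongs to~\cite{CLN}, which contains the only earlier proof known to us.
From that proof we keep the idea of using the direction of $\gamma$ as a function of $y$, smoothed at a scale that depends on the competitor.
Bounding the integral of a square by its maximum times a length defect, and then the maximum by the integral, goes back to Liu and Sussmann~\cite{LS}; versions of this step appear in~\cite{CJMRSSS,CLN}.
The excess is a standard quantity in the calculus of variations.

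The new ingredient is identity~\eqref{eq:squares}, obtained by the integration by parts familiar from Hardy's inequality.
The polynomial $P$ is a difference of two terms, and it controls neither of them pointwise.
In~\cite{CLN} the calibration error is therefore made into a multiple of $P$.
This requires solving a singular differential equation with cutoff data, estimating the solution, and adding correction terms until a pointwise gradient bound holds; competitors inside $\{P=0\}$ need a separate limiting argument.
Identity~\eqref{eq:squares} replaces the square of the difference by a sum of the two squares.
The constraint then controls $yu$ directly, and none of these steps is needed.

For Theorem~\ref{thm:B} we follow the indication in~\cite{CLN} to use iterated primitives of $P$.
The lift to a Carnot group is standard; see~\cite{Palais,RSS}.

{\bf Organization.}
Section~\ref{sec:example} fixes notation and checks the regularity assertions of Theorem~\ref{thm:A}.
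Section~\ref{sec:proof} completes its proof: we treat the excess in~\S\ref{sub:excess} and the constraint in~\S\ref{sub:squares}, and combine them in~\S\ref{sub:minimality}.
Section~\ref{sec:smaller} proves Theorem~\ref{thm:B}.

\section{The $C^{1,1/2}$ example}\label{sec:example}

Let $P,X,Y,T,\gamma$ be as in Theorem~\ref{thm:A}.
Minimality and uniqueness amount to the following statement.

\begin{theorem}\label{thm:minimal}
Let $\eta\colon[0,L]\to\R^4$ be a horizontal curve from $\gamma(-T)$ to $\gamma(T)$, parametrized by arclength, with $L\le L(\gamma)$.
Then $\eta$ is the arclength parametrization of $\gamma$.
\end{theorem}

\subsection{The structure and the candidate curve}\label{sub:candidate}

An absolutely continuous curve $(x,y,z,w)$ is horizontal exactly when
\begin{equation}\label{eq:horizontal}
 \dot z=x\dot y,\qquad \dot w=P^2\dot y
\end{equation}
almost everywhere.
Its controls are then $(\dot x,\dot y)$, and its speed is their Euclidean norm.

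Put $g(t)\coloneqq t\sqrt{\abs t}$, so that $\gamma(t)=(g(t),t,\frac25tg(t),0)$.
Since $(\frac25tg)'=g$ and $P\circ\gamma=0$, the curve $\gamma$ is horizontal.
Its controls are $(g',1)$, where $g'(t)=\frac32\abs t^{1/2}$ is $\frac12$-H\"older and not differentiable at $0$.
We normalize them by setting, on all of $\R$,
\begin{equation}\label{eq:ab}
 (a,b)\coloneqq\frac{(g',1)}{\sqrt{1+(g')^2}},
 \qquad\text{so that}\qquad
 L(\gamma)=\int_{-T}^T\frac{\dd t}{b(t)}\le3T.
\end{equation}

Arclength along $\gamma$ is a bi-Lipschitz $C^1$ function of $t$, and the unit velocity at $\gamma(t)$ is $(a,b,bg,0)(t)$.
This vector is $\frac12$-H\"older, because $b$ and $g$ are Lipschitz on $[-T,T]$ and $a=bg'$.
It is not $\alpha$-H\"older near $0$ for any $\alpha>\frac12$, because $a(t)-a(0)\ge\abs t^{1/2}$ on $[-T,T]$.
Thus Theorem~\ref{thm:A} follows from Theorem~\ref{thm:minimal}.

\section{Minimality in four dimensions}\label{sec:proof}

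Fix $\eta=(x,y,z,w)$ as in Theorem~\ref{thm:minimal}.
Integrals without limits are taken over $[0,L]$ with respect to arclength $s$, and $\norm\cdot$ is the norm of $L^2(0,L)$.
Relations involving derivatives hold almost everywhere.
As $y$ is $1$-Lipschitz and runs from $-T$ to $T$, we have $2\abs y\le\abs{y+T}+\abs{y-T}\le L$ and, by the chain rule,
\begin{equation}\label{eq:substitution}
 \int h(y)\,\dot y=\int_{-T}^Th(t)\dd t\qquad\text{for every continuous }h\colon\R\to\R.
\end{equation}
The displacements
\[
 u\coloneqq x-g(y),\qquad v\coloneqq z-\tfrac25yg(y)
\]
are Lipschitz functions of $s$ that vanish at $0$ and at $L$.
By~\eqref{eq:horizontal} and the definition of $P$, along $\eta$ we have
\begin{equation}\label{eq:uv}
 \dot v=u\dot y,\qquad P=v-\tfrac25yu.
\end{equation}

\subsection{The excess of a competitor}\label{sub:excess}

We compare the unit vectors $(\dot x,\dot y)$ and $(a(y),b(y))$ through
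\[
 e\coloneqq1-a(y)\dot x-b(y)\dot y=\tfrac12\bigl|(\dot x,\dot y)-(a(y),b(y))\bigr|^2,
 \qquad E\coloneqq\int e.
\]
Note that $0\le E\le2L$.

\begin{lemma}\label{lem:excess}
We have
\begin{equation}\label{eq:excess}
 E\le-\int a(y)\,\dot u
 \qquad\text{and}\qquad
 \norm{\dot u}\le\tfrac32\sqrt E.
\end{equation}
Moreover, every continuous $f\colon[0,L]\to[0,\infty)$ satisfies
\begin{equation}\label{eq:dsdy}
 \int f\le2\int f\dot y+2E\max f.
\end{equation}
\end{lemma}

\begin{proof}
In this proof $a$, $b$ and $g'$ are evaluated at $y$.
Since $\abs y\le L/2\le\frac32T$, we have $0\le a\le g'\le\frac14$ and $b\ge\frac34$.

From $\dot x=\dot u+g'\dot y$ and $ag'+b=1/b$ we get $e=1-\dot y/b-a\dot u$.
By~\eqref{eq:substitution} and~\eqref{eq:ab}, this integrates to $E=L-L(\gamma)-\int a\dot u$, which gives the first inequality.
The second follows from $\dot u=(\dot x-a)-g'(\dot y-b)$, which yields $\dot u^2\le(1+(g')^2)\,2e\le\frac94e$.
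Finally,
\[
 \dot y+e=1-a\dot x+(1-b)\dot y\ge b-a\ge\tfrac12.
\]
Multiplying by $2f$ and integrating proves~\eqref{eq:dsdy}.
\end{proof}

\subsection{A sum of squares}\label{sub:squares}

We next use the fact that $w$ vanishes at both ends of $\eta$.

\begin{lemma}\label{lem:squares}
We have $\norm{yu}\le3LE\norm{\dot u}$.
\end{lemma}

\begin{proof}
Let $q\coloneqq\bigl(yu,\frac{\sqrt{35}}2v\bigr)$.
By~\eqref{eq:horizontal} and~\eqref{eq:uv},
\begin{equation}\label{eq:squares}
 \frac{\dd}{\dd s}\Bigl(w+\tfrac25yv^2\Bigr)
 =\Bigl(\bigl(v-\tfrac25yu\bigr)^2+\tfrac25v^2+\tfrac45yuv\Bigr)\dot y
 =\tfrac4{25}\abs q^2\,\dot y.
\end{equation}
Hence $\int\abs q^2\dot y=0$.
Since $q$ vanishes at both ends, $2\max\abs q^2$ is at most the total variation of $\abs q^2$, which is at most $2\norm q\norm{\dot q}$.
So~\eqref{eq:dsdy} gives
\begin{equation}\label{eq:peak}
 \norm q^2\le2\int\abs q^2\dot y+2E\norm q\norm{\dot q},
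\end{equation}
and therefore $\norm{yu}\le\norm q\le2E\norm{\dot q}$.

It remains to bound $\dot q=u\dot y\bigl(1,\frac{\sqrt{39-4}}2\bigr)+(y\dot u,0)$.
Wirtinger's inequality~\cite[Theorem~257]{HLP} states that $\norm u\le\frac L\pi\norm{\dot u}$ for every Lipschitz function $u$ vanishing at $0$ and $L$.
Together with $\abs y\le L/2$ and $\sqrt{39}<2\pi$, it gives
\[
 \norm{\dot q}\le\tfrac{\sqrt{39}}2\norm u+\tfrac L2\norm{\dot u}\le\tfrac32L\norm{\dot u}.\qedhere
\]
\end{proof}

\subsection{Proof of minimality}\label{sub:minimality}

We now smooth the coefficient $a(y)$ in~\eqref{eq:excess} and integrate by parts.

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Suppose that $E>0$, and put
\[
 \delta\coloneqq\sqrt{LE},\qquad m\coloneqq\sqrt{y^2+\delta^2}.
\]
The function $a$ is even, and $0\le a'(t)=b(t)^3g''(t)\le\frac34t^{-1/2}$ for $t>0$.
Also $m^{3/2}(m^{1/2}-\abs y^{1/2})\le m^2-y^2=\delta^2$ and $\abs{\dot m}\le\abs y/m$.
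Hence
\[
 \abs{a(m)-a(y)}\le\tfrac32\delta^2m^{-3/2},
 \qquad
 \abs{a'(m)\dot m}\le\tfrac34\abs y\,m^{-3/2}.
\]
By~\eqref{eq:dsdy}, \eqref{eq:substitution} and $E\le\sqrt{2LE}\le2\delta$, the weight in these two bounds satisfies
\[
 \norm{m^{-3/2}}^2\le2\int_\R\frac{\dd t}{(t^2+\delta^2)^{3/2}}+\frac{2E}{\delta^3}
 =\frac4{\delta^2}+\frac{2E}{\delta^3}\le\frac9{\delta^2}.
\]
Now~\eqref{eq:excess}, an integration by parts, Cauchy--Schwarz and Lemma~\ref{lem:squares} give
\begin{align*}
 E\le-\int a(y)\,\dot u
 &=\int\bigl(a(m)-a(y)\bigr)\dot u+\int a'(m)\dot m\,u\\
 &\le\frac3\delta\Bigl(\frac32\delta^2\norm{\dot u}+\frac34\norm{yu}\Bigr)
 \le\frac{45}4\,\delta\norm{\dot u}
 \le17\sqrt L\,E.
\end{align*}
This is impossible, because $17^2L\le289\cdot3\cdot10^{-3}<1$.

Thus $E=0$, so $\dot y=b(y)>0$, and $u=0$ by~\eqref{eq:excess}.
Then $v$, $P\circ\eta$ and $w$ vanish by~\eqref{eq:uv} and~\eqref{eq:horizontal}.
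Hence $\eta=\gamma\circ y$ with $y$ increasing.
This proves Theorem~\ref{thm:minimal}, and with it Theorem~\ref{thm:A}.
\end{proof}

\section{Smaller exponents and Carnot groups}\label{sec:smaller}

In this section we prove Theorem~\ref{thm:B} by iterating the proof of Lemma~\ref{lem:squares}.
The letter $C$ denotes constants that depend only on $n$.

\subsection{The structure and the candidate curve}

On $\R^{n+4}$ take coordinates $(x_0,\dots,x_{n+1},y,w)$.
For $0\le k\le n$, put $\lambda_k\coloneqq k+2+\beta$ and $P_k\coloneqq\lambda_kx_{k+1}-yx_k$.
The orthonormal frame is
\[
 X\coloneqq\partial_{x_0},\qquad
 Y\coloneqq\partial_y+\sum_{k=0}^nx_k\partial_{x_{k+1}}+P_n^2\partial_w.
\]
Let $g_0(t)\coloneqq t\abs t^\beta$ and $g_{k+1}(t)\coloneqq tg_k(t)/\lambda_k$, so that $g_{k+1}'=g_k$.
Every $P_k$ vanishes on the curve
\[
 \gamma(t)\coloneqq\bigl(g_0(t),\dots,g_{n+1}(t),t,0\bigr),\qquad\abs t\le T,
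\]
which is therefore horizontal.
Define $a,b$ by~\eqref{eq:ab} with $g=g_0$.
As in~\S\ref{sub:candidate}, the arclength parametrization of $\gamma$ has $\beta$-H\"older controls, and near $t=0$ it is $C^{1,\alpha}$ for no $\alpha>\beta$.

\subsection{Proof of minimality}

Take $T\le\frac18$ so small that $g_0'\le\frac14$ on $[-\frac32T,\frac32T]$.
Consider a unit-speed horizontal curve with the endpoints of $\gamma$ and length $L\le L(\gamma)\le3T$.
Put $u_k\coloneqq x_k-g_k(y)$, and define $E$ as in~\S\ref{sub:excess} with $x=x_0$.
Lemma~\ref{lem:excess} holds for $u=u_0$, with the same proof.
Hence~\eqref{eq:peak} holds for every Lipschitz map $q$ that vanishes at both ends.

Along the curve we have $\dot u_{k+1}=u_k\dot y$ and $P_k=\lambda_ku_{k+1}-yu_k$, and so $\dot P_{k+1}=P_k\dot y$ for $k<n$.
For $0\le k\le n$, set
\[
 q_k\coloneqq\Bigl(yu_k,\sqrt{\lambda_k^2+\lambda_k}\;u_{k+1}\Bigr),
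 \qquad\text{so that}\qquad
 \abs{q_k}^2\dot y=P_k^2\dot y+\lambda_k\frac{\dd}{\dd s}\bigl(yu_{k+1}^2\bigr).
\]
Each $P_k$ is a fixed linear function of $q_k$.
Differentiation gives $\abs{\dot q_{k+1}}\le C\abs{q_k}$, and $\norm{\dot q_0}\le CL\norm{\dot u_0}$ as in Lemma~\ref{lem:squares}.

We claim that $\norm{q_k}\le CE\norm{\dot q_k}$ for every $k$.
For $k=n$ this follows from~\eqref{eq:peak}, since $\int\abs{q_n}^2\dot y=\int\dot w=0$.
If the claim holds for $k+1$, then $\norm{q_{k+1}}\le CE\norm{q_k}$, and
\[
 \int\abs{q_k}^2\dot y=\int P_k\dot P_{k+1}=-\int\dot P_kP_{k+1}\le CE\norm{q_k}\norm{\dot q_k}.
\]
So~\eqref{eq:peak} gives the claim for $k$.
Chaining these inequalities, we obtain
\begin{equation}\label{eq:iterated}
 \norm{u_{n+1}}\le\norm{q_n}\le CLE^{n+1}\norm{\dot u_0}.
\end{equation}

Suppose that $E>0$.
Define $\delta>0$ by $\delta^{n+2}=LE^{n+1}$, and put $m\coloneqq\sqrt{y^2+\delta^2}$.
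Then $E/2\le\delta\le2L$ and $m\le1$.
Let
\[
 A(t)\coloneqq a\bigl(\sqrt{t^2+\delta^2}\bigr)=\sigma\bigl((1+\beta)(t^2+\delta^2)^{\beta/2}\bigr),
 \qquad\sigma(r)\coloneqq\frac r{\sqrt{1+r^2}}.
\]
Each derivative of $\sigma$ is bounded.
By homogeneity in $(t,\delta)$, the $j$-th derivative of $(t^2+\delta^2)^{\beta/2}$ at $t=y$ has size at most $Cm^{\beta-j}$, for $j\le n+2$.
Since $\delta\le m\le1$, it follows that
\[
 \abs{A(y)-a(y)}\le C\bigl(m^\beta-\abs y^\beta\bigr)\le C\delta^2m^{\beta-2},
 \qquad
 \abs{A^{(n+2)}(y)}\le C\delta^{-n}m^{\beta-2}.
\]
Moreover, $\norm{m^{\beta-2}}\le C\delta^{\beta-3/2}$ by~\eqref{eq:dsdy} and~\eqref{eq:substitution}.
Integrating by parts $n+2$ times, with $u_k\dot y=\dot u_{k+1}$, gives $\int A(y)\dot u_0=(-1)^n\int A^{(n+2)}(y)u_{n+1}\dot y$.
Therefore~\eqref{eq:excess} and~\eqref{eq:iterated} yield
\[
 E\le C\delta^{\beta-3/2}\bigl(\delta^2\norm{\dot u_0}+\delta^{-n}\norm{u_{n+1}}\bigr)
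 \le C\delta^{\beta+1/2}\sqrt E=CL^\beta E,
\]
where the last step uses $(n+1)\beta=\frac12$.
For $T$ small this is a contradiction.
Hence $E=0$, so $\dot y=b(y)$ and $L=\int\dot y/b(y)=L(\gamma)$.
Thus $\gamma$ is a length minimizer.

\subsection{The Carnot lift}

Give $y$, $x_k$ and $w$ the weights $1$, $k+1$ and $2n+5$.
A bracket of length $j$ in $X,Y$ is a polynomial field that is homogeneous of degree $-j$, and so it vanishes if $j>2n+5$.
Thus $X,Y$ generate a stratified Lie algebra $\mathfrak g$ of rank two and step at most $2n+5$.
Its elements are complete, because each of their components depends only on coordinates of smaller weight.

By Palais's theorem~\cite{Palais}, a finite-dimensional Lie algebra of complete vector fields integrates to a right action of the corresponding simply connected Lie group.
For $\mathfrak g$ this is a Carnot group $G$, and the smooth map $h\mapsto\gamma(-T)\cdot h$ sends horizontal curves of $G$ to horizontal curves of $\R^{n+4}$ with the same controls.
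Let $\Gamma$ be the curve in $G$ that starts at the identity and has the arclength controls of $\gamma$.
It is minimizing, since a shorter curve with the same endpoints would project to a shorter competitor for $\gamma$.
It is $C^{1,\beta}$, since its controls are $\beta$-H\"older.
Near its midpoint it is $C^{1,\alpha}$ for no $\alpha>\beta$, since the same is true of its projection.
This proves Theorem~\ref{thm:B}.\qed

\end{document}
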